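\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.4cm]{geometry}
\newtheorem{thm}{\sc Theorem.}[section]
\newtheorem{lem}[thm]{\sc Lemma.}
\newtheorem{rem}[thm]{\sc Remark.}
\numberwithin{equation}{section}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\RZ}{{\mathbb R}/{\mathbb Z}}
\newcommand{\ttau}{\Delta t}
\newcommand{\ratio}{{\mathfrak r}}
\newcommand{\Vhp}{\underline{V}^h_\partial}
\newcommand{\divh}{\operatorname{div}_h}
\newcommand{\eo}{\vec e_1}
\newcommand{\et}{\vec e_2}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}

\begin{document}
\title{Unconditionally well-posed and stable discretization of
axisymmetric mean curvature flow with mesh control}
\author{Claude}
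\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Barrett, Garcke and N\"urnberg proved unconditional stability for a class of
nonlinear finite element schemes for axisymmetric mean curvature flow, provided
that the discrete solution exists and does not degenerate. We show that both
provisos can fail, and we introduce a scheme that needs neither. Each step is a
strictly convex minimization problem. For every time step size it has a unique
solution, which keeps radii and edge lengths positive, does not increase the
energy, and keeps the ratio of the longest to the shortest edge below any
prescribed $R>1$. For smooth flows of closed surfaces of genus 0 or 1, and
$\ttau=\mathcal O(h^2)$, the vertices are exactly equidistributed and the error
in the Hausdorff distance is $\mathcal O(h^2|\ln h|)$. We also give linear,
uniquely solvable schemes that satisfy the original stability estimate.
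\end{abstract}

\section{Introduction}

A family of surfaces $\cS(t)\subset\bR^3$ moves by mean curvature flow if
\begin{equation}\label{eq:mcf}
\mathcal V_{\cS}=k_m\qquad\text{on }\cS(t)\,,
\end{equation}
where $\mathcal V_{\cS}$ is the normal velocity and $k_m$ is the sum of the
principal curvatures. This is the $L^2$--gradient flow of surface area. For
surfaces of revolution only a generating curve has to be computed, but the
reduced equations degenerate on the axis.

Variational approximations of the reduced problem were developed by Barrett,
Garcke and N\"urnberg in \cite{BGN19}. Their Theorem~4.7 states that a step of
the nonlinear schemes $(\cC_{m,\star})^{(h)}$ and $(\cD_{m,\star})^{(h)}$ cannot
increase the energy, whatever its size. Three matters are left open. First, the
discrete solution is assumed to exist. Existence is proved only for
$(\cD_{m,\star})^{(h)}$, for curves that avoid the axis and for small time
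steps, see \cite[Theorem~4.6]{BGN19}. Second, positivity of the radii and edge
lengths has to be assumed anew at every time level. Third, nothing is known
about the mesh. The one scheme in \cite{BGN19} with an equidistribution
property, $(\mathcal A_m)^h$, has no stability proof.

Our main result, Theorem~\ref{thm:main}, resolves all three matters for a new
scheme $(\cK_m)$. It holds for arbitrary time steps and for all the boundary
conditions considered in \cite{BGN19}, including contact with the axis. In
Theorem~\ref{thm:conv} we prove that $(\cK_m)$ converges, and that along smooth
flows it equidistributes the vertices exactly at the fully discrete level.
Some change of scheme is unavoidable. Lemma~\ref{lem:fail} gives data for which
$(\cC_{m,\star})^h$ has no solution for any time step, and data for which all
four nonlinear schemes lose positivity. We also show that altering a single
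term makes these schemes linear and uniquely solvable without affecting their
stability estimate, see Theorem~\ref{thm:lin}.

Subsequent work on the axisymmetric flow has treated error bounds and stability
largely separately. For schemes based on DeTurck's trick, optimal error bounds
were proved for genus-1 surfaces in \cite{BDN21,LWW25}, and for genus-0 surfaces
by Deckelnick and N\"urnberg \cite{DN21}. The latter result requires only
$\ttau\leq\gamma h$, but it comes with no energy inequality. A stable DeTurck
formulation is discussed in \cite[\S4]{BDN21}, and appears to be limited to
genus 1. Nonlinear stable schemes that conserve volume were introduced in
\cite{BGNZ22}, and moving mesh methods that enforce area decay through a
Lagrange multiplier in \cite{WL26}. For planar curves, the fully implicit
schemes of \cite{BGN11} are stable and equidistribute exactly, see \cite{RK26}
for higher order versions. Convergence of the classical linear scheme of
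Barrett, Garcke and N\"urnberg for planar curves, with $\ttau=h^2$, was recently
proved in \cite{Li26}. We know of no earlier scheme for the axisymmetric flow
that is unconditionally solvable, nondegenerate and stable and has a guaranteed
mesh ratio.

Several of our tools are borrowed. Bounding area by a Dirichlet energy
underlies Dziuk's method \cite{Dziuk91}, and the view of such methods as
minimizing movements for convex majorants is developed for planar curves in
\cite{JSZ26}. Weighting a sink by the ratio of new to old values, in order to
preserve positivity, goes back to Patankar \cite{Patankar80}. Relaxing length
constraints to inequalities that are active under tension is the classical
treatment of the hanging chain. Our mass at the axis corresponds to the
discrete boundary condition in \cite{DN21}, and we follow Bai and Li \cite{BL24}
in measuring the error by the distance to the exact surface.

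Section~\ref{sec:weak} recalls the weak formulations and fixes notation.
Section~\ref{sec:fd} contains the schemes together with their solvability and
stability results, and Section~\ref{sec:err} the error analysis. A consistency
estimate is deferred to Appendix~\ref{sec:app}.

\section{Weak formulations}\label{sec:weak}

We adopt the setting of \cite{BGN19}. Let $I=\RZ$ or $I=(0,1)$, and let
$\vec x(t):\overline I\to\bR_{\geq0}\times\bR$ parameterize the curve
$\Gamma(t)$ whose rotation about the $x_2$--axis gives $\cS(t)$. We set
$\vec\tau=\vec x_\rho/|\vec x_\rho|$ and $\vec\nu=-\vec\tau^\perp$, where
$\perp$ is clockwise rotation by $\frac\pi2$. The boundary $\partial I$ is the
disjoint union of $\partial_0I$, $\partial_1I$, $\partial_2I$ and
$\partial_DI$. The corresponding endpoints lie on the axis, slide on a
cylinder, slide on a horizontal plane, or are fixed. Admissible variations
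therefore belong to
\[
\underline V_\partial=\{\vec\eta\in[H^1(I)]^2:\
\vec\eta\cdot\eo=0\text{ on }\partial_0I\cup\partial_1I,\
\vec\eta\cdot\et=0\text{ on }\partial_2I,\
\vec\eta=\vec0\text{ on }\partial_DI\}\,.
\]
Let $(\cdot,\cdot)$ be the $L^2(I)$ inner product and
$A(\vec x)=(\vec x\cdot\eo,|\vec x_\rho|)$. Given contact energy densities
$\varrho^{(p)}\in\bR$, the energy is
\[
E(\vec x)=2\pi A(\vec x)
+2\pi\sum_{p\in\partial_1I}\varrho^{(p)}(\vec x(p)\cdot\eo)\,\vec x(p)\cdot\et
+\pi\sum_{p\in\partial_2I}\varrho^{(p)}(\vec x(p)\cdot\eo)^2\,.
\]
The formulation $(\cC)$ of (\ref{eq:mcf}) asks that
$\vec x_t\in\underline V_\partial$ and, for all
$\vec\eta\in\underline V_\partial$,
\begin{align*}
&\big((\vec x\cdot\eo)(\vec x_t\cdot\vec\nu)\,\vec\nu,\vec\eta\,|\vec x_\rho|\big)
+(\vec\eta\cdot\eo,|\vec x_\rho|)
+\big((\vec x\cdot\eo)\,\vec\tau,\vec\eta_\rho\big)\\
&\hspace{5cm}=-\sum_{i=1}^2\sum_{p\in\partial_iI}
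\varrho^{(p)}(\vec x(p)\cdot\eo)\,\vec\eta(p)\cdot\vec e_{3-i}\,.
\end{align*}
The formulation $(\cD)$ has $\vec x_t$ in place of
$(\vec x_t\cdot\vec\nu)\,\vec\nu$.

Let $J\geq3$, $h=1/J$ and $q_j=jh$, with indices taken modulo $J$ if $I=\RZ$.
Let $V^h$ be the space of continuous piecewise linear functions, with nodal
basis $\{\chi_j\}$, and let $\Vhp=[V^h]^2\cap\underline V_\partial$. The mass
lumped inner product $(\cdot,\cdot)^h$ uses the trapezoidal rule on each
element. A superscript $(h)$ indicates that either inner product may be used.
We write $\cN=\{j:q_j\notin\partial_0I\}$.

We mostly consider a single step $\ttau=t_{m+1}-t_m>0$, and abbreviate
$\vec X=\vec X^m\in[V^h]^2$ and $\vec Y=\vec X^{m+1}=\vec X+\vec\delta$. With
$\vec X_j=\vec X(q_j)$, we put
\[
r=\vec X\cdot\eo\,,\quad u=\vec Y\cdot\eo\,,\quad
\ell_j=|\vec X_j-\vec X_{j-1}|\,,\quad \bar r_j=\tfrac12(r_{j-1}+r_j)\,,\quad
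a_j=(r,\chi_j|\vec X_\rho|)^h\,.
\]
Thus $A(\vec X)=\sum_j\bar r_j\ell_j=\sum_ja_j$. The mesh ratio is
$\ratio^m=\max_j\ell_j/\min_j\ell_j$. The nondegeneracy assumption of
\cite{BGN19} reads
\begin{itemize}
\item[$(\mathfrak A)$] $\ell_j>0$ for all $j$, $r_j>0$ for $j\in\cN$, and
$r_j=0$ for $j\notin\cN$.
\end{itemize}
Under $(\mathfrak A)$, let $\vec\tau_j$ and $\vec\nu_j$ be the tangent and
normal of the $j$-th edge. Let $\vec\omega_j$ be the length-weighted mean of
the normals of the edges that meet at $\vec X_j$. Finally, for
$\vec\eta\in\Vhp$ define
\[
B(\vec\eta)=\sum_{i=1}^2\sum_{p\in\partial_iI}
\varrho^{(p)}r(p)\,\vec\eta(p)\cdot\vec e_{3-i}
+\tfrac12\sum_{p\in\partial_2I}[\varrho^{(p)}]_+(\vec\eta(p)\cdot\eo)^2\,,
\]
where $[s]_+=\max\{s,0\}$. Then $B$ is convex, $B(\vec0)=0$, and expanding the
contact energies gives
\begin{equation}\label{eq:EB}
E(\vec Y)-E(\vec X)\leq2\pi\,[A(\vec Y)-A(\vec X)+B(\vec\delta)]
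\qquad\forall\ \vec\delta\in\Vhp\,.
\end{equation}

\section{Fully discrete schemes}\label{sec:fd}

\subsection{Nonlinear schemes}

Let $W^h=V^h$ for exact integration, and
$W^h=\{\chi\in V^h:\chi=0\text{ on }\partial_0I\}$ for mass lumping. Define
$P\vec\eta\in W^h$ by
$(r\,(P\vec\eta-\vec\eta\cdot\vec\nu),\chi|\vec X_\rho|)^{(h)}=0$ for all
$\chi\in W^h$. With mass lumping, $(P\vec\eta)_j=\vec\eta_j\cdot\vec\omega_j$
for $j\in\cN$. For the schemes of type $\cC$ and $\cD$, respectively, set
\[
\fm(\vec\delta,\vec\eta)=(r\,P\vec\delta,P\vec\eta\,|\vec X_\rho|)^{(h)}
\qquad\text{and}\qquad
\fm(\vec\delta,\vec\eta)=(r\,\vec\delta,\vec\eta\,|\vec X_\rho|)^{(h)}\,.
\]
With the discrete curvature eliminated, the stable schemes of \cite{BGN19} take
the following form.

\medskip\noindent
$(\cC_{m,\star})^{(h)}$, $(\cD_{m,\star})^{(h)}$: Find $\vec\delta\in\Vhp$ such
that, for all $\vec\eta\in\Vhp$,
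\begin{equation}\label{eq:star}
\tfrac1{\ttau}\fm(\vec\delta,\vec\eta)+(\vec\eta\cdot\eo,|\vec Y_\rho|)
+(r\,\vec Y_\rho,\vec\eta_\rho|\vec X_\rho|^{-1})+B'(\vec\delta)\vec\eta=0\,.
\end{equation}
Theorem~4.7 of \cite{BGN19} says that if $\vec X$ satisfies $(\mathfrak A)$,
then every solution obeys
\begin{equation}\label{eq:stab}
E(\vec Y)+\tfrac{2\pi}{\ttau}\,\fm(\vec\delta,\vec\delta)\leq E(\vec X)\,.
\end{equation}
For linear schemes of type $\cC$, that paper also uses the assumption
\begin{itemize}
\item[$(\mathfrak C)$] $P\vec c\neq0$ for every constant vector
$\vec c\neq\vec0$.
\end{itemize}
We write $k\sim j$ for neighbouring nodes, and $\gamma_{jk}$ for the value of
$\bar r/\ell$ on the edge joining them.

\begin{lem}\label{lem:fail}
{\rm(i)} Let $\partial_DI=\{0,1\}$ and $\vec X_j=(1+jh,\,3(-1)^j)^T$. Then
$(\mathfrak A)$ and $(\mathfrak C)$ hold, but $(\cC_{m,\star})^h$ has no
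solution for any $\ttau>0$.

{\rm(ii)} Let $\partial_2I=\{0,1\}$, $\varrho^{(0)}=\varrho^{(1)}=0$ and
$\vec X(\rho)=(r_*,\rho)^T$ with $r_*>0$. If $\ttau\geq r_*^2$, then every
solution of any of the four schemes {\rm(\ref{eq:star})} violates
$(\mathfrak A)$.
\end{lem}
\begin{proof}
(i) For $0<j<J$ the vector $\vec\omega_j$ is a nonzero multiple of $\et$, while
$\vec\omega_0\cdot\eo\neq0$. Hence $(\mathfrak C)$ holds. Moreover,
$\gamma_{jk}\leq\frac13$. Choosing $\vec\eta=\chi_j\eo$, $0<j<J$, in
(\ref{eq:star}) gives
\[
0=\sum_{k\sim j}\left[\tfrac12|\vec Y_j-\vec Y_k|+\gamma_{jk}(u_j-u_k)\right]
\geq\tfrac16\sum_{k\sim j}|\vec Y_j-\vec Y_k|\,.
\]
So $\vec Y$ is constant, which contradicts
$\vec Y_0=\vec X_0\neq\vec X_J=\vec Y_J$.

(ii) Choosing $\vec\eta=\eo$ gives
$r_*(u-r_*,1)=-\ttau\,(1,|\vec Y_\rho|)\leq-\ttau$. Hence $(u,1)\leq0$.
\end{proof}

For $(\cD_{m,\star})^{(h)}$, on the other hand, the step size restriction in
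\cite[Theorem~4.6]{BGN19} can be traded for a condition on the mesh, and this
also yields uniqueness.

\begin{lem}\label{lem:Dstar}
Let $\vec X$ satisfy $(\mathfrak A)$ and $\ell_j\leq2\bar r_j$ for all $j$. Then
$(\cD_{m,\star})^{(h)}$ has a unique solution for every $\ttau>0$.
\end{lem}
\begin{proof}
The $\et$--component of (\ref{eq:star}) is a positive definite linear system,
which determines $z=\vec Y\cdot\et$. Call a node free if it does not lie in
$\partial_0I\cup\partial_1I\cup\partial_DI$. It remains to solve, at the free
nodes,
\[
G_j(u):=\tfrac1{\ttau}(r\,(u-r),\chi_j|\vec X_\rho|)^{(h)}
+\sum_{k\sim j}g_{jk}(u_j-u_k)+B'(\vec\delta)(\chi_j\eo)=0\,,
\]
where $g_{jk}(s)=\gamma_{jk}s+\frac12(s^2+(z_j-z_k)^2)^{1/2}$. As
$\gamma_{jk}\geq\frac12$, the function $g_{jk}$ is Lipschitz and nondecreasing.
The last term is affine and nondecreasing in $u_j$. An edge of length $\ell$ at
the node $j$ contributes at least $\ell r_j/6$ more to the diagonal entry in
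row $j$ of the weighted mass matrix than to the nonnegative off-diagonal entry.
Hence $G(u)-G(u')=\mathsf M(u-u')$, where $\mathsf M$ is bounded and
$\mathsf M_{jj}-\sum_{k\neq j}|\mathsf M_{jk}|\geq c>0$, uniformly in $u,u'$.
For small $\theta>0$ the map $u\mapsto u-\theta G(u)$ is therefore a
contraction in the maximum norm.
\end{proof}

\subsection{Linear schemes}

We replace $(\vec\eta\cdot\eo,|\vec Y_\rho|)$ in (\ref{eq:star}) by a mass
lumped version of $(\frac ur\,\vec\eta\cdot\eo,|\vec X_\rho|)$. The two terms
agree for $\vec Y=\vec X$, so only the time discretization changes. Let
\[
\fa(\vec Y,\vec\eta)=(r\,\vec Y_\rho,\vec\eta_\rho|\vec X_\rho|^{-1})
+\sum_{j\in\cN}a_jr_j^{-2}(\vec Y_j\cdot\eo)(\vec\eta_j\cdot\eo)\,.
\]
$(\cC_{m,L})^{(h)}$, $(\cD_{m,L})^{(h)}$: Find $\vec\delta\in\Vhp$ such that
\begin{equation}\label{eq:lin}
\tfrac1{\ttau}\fm(\vec\delta,\vec\eta)+\fa(\vec Y,\vec\eta)
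+B'(\vec\delta)\vec\eta=0\qquad\forall\ \vec\eta\in\Vhp\,.
\end{equation}

\begin{thm}\label{thm:lin}
Let $\vec X$ satisfy $(\mathfrak A)$, and for $(\cC_{m,L})^{(h)}$ also
$(\mathfrak C)$. For every $\ttau>0$ the linear system {\rm(\ref{eq:lin})} has
a unique solution, and this solution satisfies {\rm(\ref{eq:stab})}. For
$(\cD_{m,L})^h$ it holds in addition that $u_j>0$ for all $j\in\cN$, and
$\vec Y$ satisfies $(\mathfrak A)$ for all but finitely many values of $\ttau$.
\end{thm}
\begin{proof}
A solution $\vec\delta$ of the homogeneous system has
$\fa(\vec\delta,\vec\delta)=\fm(\vec\delta,\vec\delta)=0$. The first identity
makes it a constant multiple of $\et$, and the second then makes it vanish.
This gives unique solvability.

Let $L_j=|\vec Y_j-\vec Y_{j-1}|$. For $k\in\{j-1,j\}\cap\cN$ we have
$u_kL_j\leq\frac12(r_kL_j^2/\ell_j+\ell_ju_k^2/r_k)$, while $u_k=r_k=0$ for
$k\notin\cN$. Summation gives $A(\vec Y)\leq\frac12\fa(\vec Y,\vec Y)$. Since
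$A(\vec X)=\frac12\fa(\vec X,\vec X)$, we obtain
\[
\fa(\vec Y,\vec\delta)\geq\tfrac12\fa(\vec Y,\vec Y)-\tfrac12\fa(\vec X,\vec X)
\geq A(\vec Y)-A(\vec X)\,.
\]
Also $B'(\vec\delta)\vec\delta\geq B(\vec\delta)$ by convexity. Choosing
$\vec\eta=\vec\delta$ and using (\ref{eq:EB}) proves (\ref{eq:stab}).

For $(\cD_{m,L})^h$, the $\eo$--equation at a free node is
\[
\Big(\frac{a_j}{\ttau}+\frac{a_j}{r_j^2}+[\varrho_j]_+\Big)u_j
+\sum_{k\sim j}\gamma_{jk}(u_j-u_k)=\frac{a_jr_j}{\ttau}+[-\varrho_j]_+r_j>0\,,
\]
where $\varrho_j=\varrho^{(q_j)}$ on $\partial_2I$ and $\varrho_j=0$ elsewhere.
At all other nodes $u_j=r_j\geq0$. If $u_j\leq0$ at some free node, then $u$
attains its minimum at a free node, and there the left hand side is
nonpositive. This is impossible. In particular, edges that touch the axis do
not collapse. For any other edge, $\vec Y_j-\vec Y_{j-1}$ is a rational
function of $\ttau$. As $\ttau\to0$, the choice $\vec\eta=\vec\delta$ shows
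that $\vec\delta$ is bounded and $\fm(\vec\delta,\vec\delta)\to0$. So this
function tends to $\vec X_j-\vec X_{j-1}\neq\vec0$, and it has only finitely
many zeros.
\end{proof}

\subsection{A convex scheme with mesh control}

We now introduce a scalar unknown $\sigma$, such that $1+\sigma$ bounds the
stretching of every edge. Let $b_j=a_j$ for $j\in\cN$, and let
$b_j=\frac14\bar r\ell$, evaluated on the adjacent edge, for $j\notin\cN$. Put
$\xi_j=\vec\delta_j\cdot\eo/r_j$ for $j\in\cN$, $\xi_j=0$ otherwise, and
\[
\Psi(s)=2s+\tfrac12s^2-\ln(1+s)\quad\text{for }s>-1\,,\qquad
\Psi(s)=\infty\quad\text{for }s\leq-1\,.
\]
Then $\Psi(0)=0$, $\Psi'(0)=1$ and $\Psi''\geq1$, so that
$\Psi(s)\geq s+\frac12s^2$. Fix $R>1$.

\medskip\noindent
$(\cK_m)$: Find $(\vec\delta,\sigma)\in\Vhp\times\bR$ that minimizes
\[
\cJ(\vec\delta,\sigma)=\sum_jb_j
\left[\frac{(\vec\delta_j\cdot\vec\omega_j)^2}{2\ttau}
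+\frac{|\vec\delta_j|^2}{2A(\vec X)}\right]
+\sum_ja_j[\Psi(\sigma)+\Psi(\xi_j)]+B(\vec\delta)
\]
subject to
\begin{subequations}\label{eq:con}
\begin{align}
|\vec Y_j-\vec Y_{j-1}|&\leq(1+\sigma)\,\ell_j\,,&&j=1,\ldots,J\,,
\label{eq:up}\\
\vec\tau_j\cdot(\vec Y_j-\vec Y_{j-1})&\geq(1+\sigma)\,R^{-1}\max_k\ell_k\,,
&&j=1,\ldots,J\,.\label{eq:low}
\end{align}
\end{subequations}
If $I=\RZ$, we also require $\vec\delta_0\cdot\vec\omega_0^\perp=0$, which
prevents the vertices from sliding around the closed curve.

\begin{thm}\label{thm:main}
Let $R>1$, and let $\vec X^0$ satisfy $(\mathfrak A)$ and $\ratio^0\leq R$. For
arbitrary time steps, boundary conditions and contact energies, $(\cK_m)$ has a
unique solution for every $m\geq0$. Each $\vec X^m$ satisfies $(\mathfrak A)$
and $\ratio^m\leq R$, and in each step
\begin{equation}\label{eq:Kstab}
E(\vec X^{m+1})+\frac{2\pi}{\ttau}\sum_jb_j(\vec\delta_j\cdot\vec\omega_j)^2
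\leq E(\vec X^m)\,.
\end{equation}
\end{thm}
\begin{proof}
We argue by induction. The constraints define a closed convex set, which
contains $(\vec0,0)$ because $\ratio^m\leq R$. All $b_j$ are positive, so $\cJ$
is strongly convex. It is also lower semicontinuous, and $\cJ(\vec0,0)=0$.
Hence there is a unique minimizer, and it has $\sigma>-1$ and $\xi_j>-1$. Thus
$u_j=(1+\xi_j)r_j>0$ for $j\in\cN$. By (\ref{eq:con}), all the new edge lengths
lie in $[L/R,L]$, where $L=(1+\sigma)\max_k\ell_k>0$. This proves
$(\mathfrak A)$ for $\vec X^{m+1}$, and $\ratio^{m+1}\leq R$.

As $u\geq0$, it follows from (\ref{eq:up}) that
\[
A(\vec Y)\leq(1+\sigma)(u,|\vec X_\rho|)=\sum_ja_j(1+\sigma)(1+\xi_j)
\leq A(\vec X)+\sum_ja_j[\Psi(\sigma)+\Psi(\xi_j)]\,,
\]
where we used $\sigma\xi_j\leq\frac12\sigma^2+\frac12\xi_j^2$. At the minimizer
write $\cJ=\frac1{2\ttau}D^2+G$, with
$D^2=\sum_jb_j(\vec\delta_j\cdot\vec\omega_j)^2$. Then (\ref{eq:EB}) gives
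$E(\vec Y)-E(\vec X)\leq2\pi G$. The functional $G$ is convex and vanishes at
$(\vec0,0)$. Comparison with $s(\vec\delta,\sigma)$, $0<s<1$, therefore yields
$(1-s)G\leq-\frac{1-s^2}{2\ttau}D^2$. Letting $s\to1$ gives $G\leq-D^2/\ttau$,
and hence (\ref{eq:Kstab}).
\end{proof}

Since $b_j\geq a_j$, the estimate (\ref{eq:Kstab}) implies (\ref{eq:stab}) with
the dissipation of $(\cC_{m,\star})^h$.

\begin{rem}\label{rem:exact}
Exact equidistribution can be had for all time steps, at the cost of convexity.
Drop {\rm(\ref{eq:low})} and impose {\rm(\ref{eq:up})} with equality. The
feasible set is still closed and contains $(\vec0,0)$, so a minimizer exists.
By the proof above and $\cJ\leq0$, every minimizer satisfies $(\mathfrak A)$,
$\ratio^{m+1}=\ratio^m$, and {\rm(\ref{eq:Kstab})} with $\pi$ in place of
$2\pi$. We do not claim uniqueness in general. However, if the solution of
$(\cK_m)$ satisfies {\rm(\ref{eq:up})} with equality and {\rm(\ref{eq:low})}
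strictly, then by strict convexity it is also the unique solution of this
variant. This is the case in Theorem~\ref{thm:conv}.
\end{rem}

\section{Error analysis}\label{sec:err}

Let $(\cS(t))_{t\in[0,T]}$ be a smooth solution of (\ref{eq:mcf}) consisting of
closed, connected, embedded axisymmetric surfaces. Thus either $I=\RZ$
(genus 1) or $\partial_0I=\{0,1\}$ (genus 0), and $B=0$. We set $\Lambda=1$ in
the first case and $\Lambda=|\ln h|^{1/2}$ in the second. Let $\phi(\cdot,t)$ be
the signed distance to $\cS(t)$, restricted to the $(x_1,x_2)$--plane, with
$\nabla\phi=\vec\nu$ on $\Gamma(t)$. It is even in $x_1$, and smooth in a
tubular neighbourhood of uniform width. We denote by $\cS^m$ the surface
generated by $\vec X^m$, and by $\vec\nu^m$ the normal of $\vec X^m$.

\begin{thm}\label{thm:conv}
For every $c_0>0$ there are $h_0,C>0$, depending only on $c_0$ and the flow,
with the following property. Let $h\leq h_0$, $R\geq1+h^{1/2}$ and
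$t_{m+1}-t_m\leq c_0h^2$. Let $\vec X^0$ be an equilateral polygon whose
vertices divide $\Gamma(0)$ into consecutive arcs of length at most $c_0h$.
Then, for all $t_m\leq T$, the solution of $(\cK_m)$ satisfies $\ratio^m=1$,
\[
\operatorname{dist}_{\mathcal H}(\cS^m,\cS(t_m))\leq C\,h^2\Lambda^2
\qquad\text{and}\qquad
\|\vec\nu^m-\nabla\phi(\cdot,t_m)\|_{L^2(\cS^m)}\leq C\,h\,,
\]
where $\operatorname{dist}_{\mathcal H}$ is the Hausdorff distance.
\end{thm}

From now on $h$ is small, and the constants in $\lesssim$, $\mathcal O(\cdot)$
and $C$ depend only on $c_0$ and the flow.

\subsection{Notation and consistency}

Put $\vec\tau^*=(\nabla\phi)^\perp$, $k^*=-\Delta\phi$ and $U^*=-\phi_t$, where
$\Delta$ is the planar Laplacian. We say that $\vec X$ is \emph{close to}
$\Gamma(t)$ if
\begin{itemize}
\item it satisfies $(\mathfrak A)$, and all its edges have the same length
$\ell$;
\item $|\phi|\leq h$ and $|\vec\tau_j-\vec\tau^*|\leq\frac12$ along each edge;
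\item for $I=\RZ$, its nearest point projection onto $\Gamma(t)$ has degree one.
\end{itemize}
The projection then traverses $\Gamma(t)$ exactly once, with speed comparable to
$|\vec X_\rho|$. Hence $\ell$ is comparable to $h$, and $A(\vec X)$ to $1$. For
genus 1, $r_j$ is comparable to $1$. For genus 0 we have $\vec\tau^*=\pm\eo$ at
the poles, and so $r_j$ is comparable to $\min\{q_j,1-q_j\}$.

Let $\hat r_j=b_j/\ell$, which equals $r_j$ off the axis. We give nodal
functions the inner product $\ell\sum_j\hat r_j\chi_j\psi_j$, and edge functions
the inner product $\ell\sum_j\bar r_j\chi_j\psi_j$. Both are denoted by
$(\cdot,\cdot)_r$, with norm $\|\cdot\|$. The unweighted norms are
$|\chi|_p=(\ell\sum_j|\chi_j|^p)^{1/p}$, $1\leq p\leq\infty$. For a nodal
function $\chi$ and an edge function $\psi$ we write
\[
\partial\chi_j=\frac{\chi_j-\chi_{j-1}}\ell\,,\qquad
\langle\chi\rangle_j=\frac{\chi_{j-1}+\chi_j}2\,,\qquad
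(\divh\psi)_j=\frac{\bar r_{j+1}\psi_{j+1}-\bar r_j\psi_j}{b_j}\,,
\]
where the term for the missing edge is omitted at an axis node. Then
$(\divh\psi,\chi)_r=-(\psi,\partial\chi)_r$, and we set
$\Delta_h=\divh\partial$. Neighbouring weights are comparable and
$\gtrsim h$, so that
\begin{equation}\label{eq:inv}
\begin{gathered}
|\chi|_\infty\lesssim h^{-\frac12}|\chi|_2\lesssim h^{-1}\|\chi\|\,,\qquad
\|\chi\|\lesssim|\chi|_2\,,\qquad|\chi|_1\lesssim\Lambda\|\chi\|\,,\\
\|\hat r^{-1}\|\lesssim\Lambda\,,\qquad
\|\partial\chi\|\lesssim h^{-1}\|\chi\|\,,\qquad
\|\divh\psi\|\lesssim h^{-1}\|\psi\|\,.
\end{gathered}
\end{equation}
The first line also holds for edge functions. We use (\ref{eq:inv}) without
further comment.

At an axis node we define geometric quantities by reflecting the adjacent edge
in the axis. Let $\vec t_j$ be the unit vector in the direction of
$\vec\tau_j+\vec\tau_{j+1}$, and let $\vec n_j=-\vec t_j^{\,\perp}$. Then there
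are $c_j\gtrsim1$ and $s_j$, with $c_j^2+s_j^2=1$, such that
\begin{equation}\label{eq:frame}
\begin{aligned}
\vec\tau_{j+1}&=c_j\vec t_j+s_j\vec n_j\,,&\qquad
\vec\nu_{j+1}&=-s_j\vec t_j+c_j\vec n_j\,,\\
\vec\tau_j&=c_j\vec t_j-s_j\vec n_j\,,&
\vec\nu_j&=s_j\vec t_j+c_j\vec n_j\,.
\end{aligned}
\end{equation}
For $\vec\delta\in\Vhp$ it holds that
$\vec\delta_j\cdot\vec\omega_j=c_j\,\vec\delta_j\cdot\vec n_j$. Define
\[
k_j=\frac{2s_j}{\ell c_j}\,,\qquad
H_j=k_j-\frac{c_j\,\vec n_j\cdot\eo}{r_j}\quad(j\in\cN)\,,\qquad
H_j=2k_j\quad(j\notin\cN)\,.
\]
This $H$ is the discrete mean curvature of the equidistributing semidiscrete
scheme $(\mathcal A_h)^h$ in \cite{BGN19}. The error is measured by
\[
d_j=\phi(\vec X_j,t)\,,\qquad N^2=\|d\|^2+\|\partial d\|^2\,,\qquad
\epsilon_j=|\partial d_j|+|\partial d_{j+1}|\,.
\]
Clearly $\|\epsilon\|\lesssim N$. A starred quantity with index $j$ is
evaluated at $(\vec X_j,t)$.

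\begin{lem}\label{lem:cons}
Let $\vec X$ be close to $\Gamma(t)$, with $N\leq h^{15/8}$. Then
$|\epsilon|_\infty\lesssim h^{7/8}$, and
\begin{subequations}
\begin{gather}
|\vec\tau_j-\vec\tau^*_j|\lesssim h+\epsilon_j\,,\quad
|c_j\vec n_j-\nabla\phi(\vec X_j,t)|\lesssim h^2+\epsilon_j\,,\quad
|\vec n_j\cdot\eo|+|\vec\nu_j\cdot\eo|\lesssim\hat r_j+\epsilon_j\,,
\label{eq:c1}\\
\|k-k^*\|\lesssim h^2+h^{-1}N\,,\qquad|k|_2\lesssim1\,,\qquad
|k|_\infty\lesssim h^{-1/8}\,,\label{eq:c2}\\
\|H-U^*-\Delta_hd\|\lesssim h^2\Lambda+N\,.\label{eq:c3}
\end{gather}
\end{subequations}
\end{lem}
The proof is given in Appendix~\ref{sec:app}.

\subsection{A single time step}

\begin{lem}\label{lem:step}
Let $\vec X$ be as in Lemma~\ref{lem:cons}. Let $R\geq1+h^{1/2}$,
$0<\ttau\leq c_0h^2$ and $t+\ttau\leq T$. Then the solution of $(\cK_m)$
satisfies {\rm(\ref{eq:up})} with equality and {\rm(\ref{eq:low})} strictly.
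The polygon $\vec Y$ is close to $\Gamma(t+\ttau)$, and its error $N_+$
satisfies
\begin{equation}\label{eq:rec}
N_+^2\leq(1+C\ttau)\,N^2+C\ttau\,h^4\Lambda^2\,.
\end{equation}
\end{lem}
\begin{proof}
Let $Z=|\vec\delta|_2+|\partial\vec\delta|_2+|\sigma|$. In Steps 1--3 we assume
that
\begin{equation}\label{eq:boot}
Z\leq h^{5/4}\,.
\end{equation}
Step 4 shows that this is always true. We write $A=A(\vec X)$,
$\vec v=\vec\delta/\ttau$, and
\[
U_j=c_j\,\vec v_j\cdot\vec n_j\,,\qquad\beta_j=c_j\,\vec v_j\cdot\vec t_j\,,
\qquad W=U-U^*\,,\qquad w=\|W\|\,.
\]
For either genus, $\beta_0=\beta_J=0$.

\emph{Step 1: all edges are under tension.}
By (\ref{eq:boot}), $|\partial\vec\delta|_\infty\lesssim h^{-1/2}Z\leq h^{3/4}$.
As $R\geq1+h^{1/2}$, the constraints (\ref{eq:low}) hold strictly. For genus 0
we use the discrete Hardy inequality, and for genus 1 the bound
$|\vec\delta|_\infty\lesssim Z$, to obtain
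\begin{equation}\label{eq:xi}
|\xi|_2\lesssim Z\,,\qquad
|\xi|_\infty\lesssim Z+|\partial\vec\delta\cdot\eo|_\infty\lesssim h^{-1/2}Z\,.
\end{equation}
The point $(\vec0,\sigma')$ is strictly feasible for small $\sigma'>0$. Hence
there are Lagrange multipliers $\mu_j\geq0$ for (\ref{eq:up}), which vanish on
inactive constraints. Write
\[
\vec T_j=\mu_j\frac{\vec Y_j-\vec Y_{j-1}}{|\vec Y_j-\vec Y_{j-1}|}
=\lambda_j(\vec\tau_j+p_j\vec\nu_j)\,,\qquad
p_j=\frac{\vec\nu_j\cdot\partial\vec\delta_j}
{1+\vec\tau_j\cdot\partial\vec\delta_j}\,,\qquad y_j=\lambda_j-\bar r_j\,,
\]
and $\vec F_j=A^{-1}\hat r_j\vec\delta_j+(\Psi'(\xi_j)-1)\,\eo$. Then
$|p|_2+|\vec F|_2\lesssim Z$. The optimality conditions are
\begin{gather}
\ell\sum_j\lambda_j(1+p_j^2)^{1/2}=A\,\Psi'(\sigma)\,,\label{eq:kkt1}\\
b_jU_jc_j\vec n_j+\ell\,\eo+\ell\,\vec F_j=\vec T_{j+1}-\vec T_j\,.
\label{eq:kkt2}
\end{gather}
For $j=0,J$ only the $\vec n_j$--component of (\ref{eq:kkt2}) holds, and at an
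axis node we set $\vec T$, $\lambda$ and $y$ to zero on the missing edge. Off
the axis we have $\bar r_{j+1}-\bar r_j=\ell c_j\,\vec t_j\cdot\eo$ and
$\bar r_{j+1}+\bar r_j=2r_j+\ell s_j\,\vec n_j\cdot\eo$. So, by
(\ref{eq:frame}), the two components of (\ref{eq:kkt2}) are
\begin{align}
c_j(y_{j+1}-y_j)&=\ell s_j^2\,\vec t_j\cdot\eo+\ell\,\vec F_j\cdot\vec t_j
+s_j(\lambda_jp_j+\lambda_{j+1}p_{j+1})\,,\qquad0<j<J\,,\label{eq:tan}\\
U_j-H_j&=\frac1{\hat r_j}\left[\frac{k_j}2(y_j+y_{j+1})
-\frac{\vec F_j\cdot\vec n_j}{c_j}\right]
+\Big(\divh\frac{\lambda p}{\bar r}\Big)_j\,.\label{eq:nor}
\end{align}
Equation (\ref{eq:nor}) also holds on the axis. For example,
$\vec T_1\cdot\vec n_0=c_0\lambda_1(\frac12\ell k_0+p_1)$ and
$\frac12\ell\bar r_1=2b_0$.

Summing (\ref{eq:tan}), with $|s_j|\lesssim h|k_j|$ and $|k|_2\lesssim1$, bounds
the oscillation of $y$ by a multiple of $h^2+Z(1+|y|_\infty)$. Since
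$A=\ell\sum_j\bar r_j$, equation (\ref{eq:kkt1}) bounds the mean of $y$ by a
multiple of $Z(1+|y|_\infty)$. Hence
\begin{equation}\label{eq:y}
|y|_\infty\lesssim h^2+Z\lesssim h^{5/4}\,.
\end{equation}
As $\bar r_j\gtrsim h$, all $\mu_j$ are positive, and so (\ref{eq:up}) holds
with equality. That is, $|\vec\tau_j+\partial\vec\delta_j|=1+\sigma$, which
implies
\begin{equation}\label{eq:iso}
|\vec\tau_j\cdot\partial\vec v_j-\sigma/\ttau|
\lesssim|\partial\vec\delta_j|\,|\vec\nu_j\cdot\partial\vec v_j|\,.
\end{equation}

\emph{Step 2: the normal velocity controls the whole velocity.}
It follows from (\ref{eq:frame}) that
\begin{equation}\label{eq:kin}
\vec\nu\cdot\partial\vec v=\partial U+\langle k\beta\rangle\,,\qquad
\vec\tau\cdot\partial\vec v=\partial\beta-\langle kU\rangle\,.
\end{equation}
Let $M=|\beta|_\infty+|\sigma|/\ttau$. The first identity gives
$|\vec\nu\cdot\partial\vec v|_2\lesssim1+h^{-3/2}w+M$. We sum the second over
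all edges, using $\beta_0=\beta_J=0$ and (\ref{eq:iso}), to bound $\sigma$. Its
partial sums then bound $\beta$. This yields
\[
M\lesssim|k|_2|U|_2+Z\,|\vec\nu\cdot\partial\vec v|_2
\lesssim1+h^{-1/2}w+h^{5/4}M\,.
\]
On noting that $|kU|_2\lesssim|k|_2+|k|_\infty|W|_2$, we conclude that
\begin{equation}\label{eq:Z}
M\lesssim1+h^{-\frac12}w\,,\qquad
Z/\ttau+|\partial\beta|_2\lesssim1+h^{-\frac32}w\,,\qquad
Z\lesssim h^2+h^{\frac12}w\,.
\end{equation}

\emph{Step 3: the error equation.}
By (\ref{eq:kin}) we can write
$\lambda p/\bar r=\ttau\,\partial W+S+\ttau\,(Q^0+Q^1)$, where
\begin{gather*}
S=yp/\bar r+(p-\vec\nu\cdot\partial\vec\delta)\,,\qquad
Q^0_j=\nabla U^*_j\cdot\vec\tau^*_j+\langle k^*\beta\rangle_j\,,\\
Q^1_j=\partial U^*_j-\nabla U^*_j\cdot\vec\tau^*_j
+\langle(k-k^*)\beta\rangle_j\,.
\end{gather*}
With $\tilde d=d+\ttau\,W$, equation (\ref{eq:nor}) becomes
\begin{equation}\label{eq:err}
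W-\Delta_h\tilde d=f\,,
\end{equation}
where $f$ is the sum of $H-U^*-\Delta_hd$, the first term on the right of
(\ref{eq:nor}), and $\divh(S+\ttau\,Q^0+\ttau\,Q^1)$. We estimate these
contributions with Lemma~\ref{lem:cons}, (\ref{eq:boot}), (\ref{eq:xi}),
(\ref{eq:y}) and (\ref{eq:Z}):
\begin{align*}
|y|_\infty\|k/\hat r\|&\lesssim(h^2+h^{\frac12}w)(\Lambda+h^{-2}N)
\lesssim h^2\Lambda+N+h^{\frac38}w\,,\\
\|\vec F\cdot\vec n/\hat r\|&\lesssim\|\vec\delta\|+\|\xi\|
+h^{-1}|\xi|_\infty\|\epsilon\|\lesssim Z\lesssim h^2+h^{\frac12}w\,,\\
\|\divh S\|&\lesssim h^{-\frac32}(|y|_\infty+Z)\,Z
\lesssim h^{-\frac32}(h^2+h^{\frac12}w)\,Z\lesssim h^2+h^{\frac14}w\,,\\
\ttau\,\|\divh Q^1\|&\lesssim h\,[h+N+M(h^2+h^{-1}N)]\lesssim h^2+N+h\,w\,,\\
\ttau\,\|\divh Q^0\|&\lesssim h^2\,[\Lambda(1+M)+|\partial\beta|_2]
\lesssim h^2\Lambda+h^{\frac12}w\,.
\end{align*}
In the last line we used
$|(\divh Q^0)_j|\lesssim|Q^0|_\infty/\hat r_j+|Q^0_{j+1}-Q^0_j|/\ell$, where the
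second term is absent on the axis. Together with (\ref{eq:c3}), this shows that
\begin{equation}\label{eq:f}
\|f\|\lesssim h^2\Lambda+N+h^{1/4}w\,.
\end{equation}
Testing (\ref{eq:err}) with $W$ gives
\begin{equation}\label{eq:test}
w^2+(\partial\tilde d,\partial W)_r=(f,W)_r\,.
\end{equation}
Here $(\partial\tilde d,\partial W)_r\geq(\partial d,\partial W)_r
\geq-Ch^{-1}Nw$. Hence (\ref{eq:f}) and (\ref{eq:Z}) yield
\begin{equation}\label{eq:w}
w\lesssim h^2\Lambda+h^{-1}N\lesssim h^{7/8}\,,\qquad M\lesssim1\,,\qquad
Z\lesssim h^{11/8}\,.
\end{equation}

\emph{Step 4: proof of {\rm(\ref{eq:boot})}.}
Keep $\vec X$ fixed and let $\ttau$ vary in $(0,c_0h^2]$. By strong convexity
the minimizer, and so $Z$, depends continuously on $\ttau$. By (\ref{eq:w}),
$Z\leq h^{5/4}$ implies $Z\leq\frac12h^{5/4}$. It therefore suffices to show
that $Z\to0$ as $\ttau\to0$.

Let $y^0$ have mean zero and satisfy
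$c_j(y^0_{j+1}-y^0_j)=\ell s_j^2\,\vec t_j\cdot\eo$ for $0<j<J$. Then
$|y^0|_\infty\lesssim h^2$, so $\lambda^0=\bar r+y^0$ is positive, and
$\ell\sum_j\lambda^0_j=A$. As (\ref{eq:up}) implies
$\sigma\geq\vec\tau_j\cdot\partial\vec\delta_j$, summation by parts gives
\[
\sum_ja_j(\sigma+\xi_j)\geq\sum_j\vec\delta_j\cdot
(\ell\,\eo+\lambda^0_j\vec\tau_j-\lambda^0_{j+1}\vec\tau_{j+1})\,,
\]
with missing edges omitted. For $0<j<J$ the bracket is parallel to $\vec n_j$,
by the choice of $y^0$. For $j=0,J$ the vector $\vec\delta_j$ is parallel to
$\vec n_j$. So the right hand side is at least $-C_XD$, where
$D^2=\sum_jb_j(\vec\delta_j\cdot\vec\omega_j)^2$ and $C_X$ depends only on
$\vec X$. Now $\cJ\leq0$ and $\Psi(s)\geq s+\frac12s^2$ give
\[
A^{-1}\|\vec\delta\|^2+A\,\sigma^2\leq2C_XD-D^2/\ttau\leq C_X^2\ttau\,.
\]
This proves (\ref{eq:boot}).

The polygon $\vec Y$ is thus equilateral, and it satisfies $(\mathfrak A)$ by
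Theorem~\ref{thm:main}. By (\ref{eq:w}) we have
$|\vec\delta|_\infty\lesssim h^{11/8}$ and
$|\partial\vec\delta|_\infty\lesssim h^{7/8}$. Along the edges of $\vec X$ it
holds that $|\phi|\lesssim h^2+\Lambda N$ and
$|\vec\tau_j-\vec\tau^*|\lesssim h^{7/8}$. Hence $\vec Y$ is close to
$\Gamma(t+\ttau)$, the degree being preserved along the homotopy
$(\vec X+s\vec\delta,t+s\ttau)$.

\emph{Step 5: the new error.}
Write $d^+_j=\phi(\vec Y_j,t+\ttau)=\tilde d_j+\ttau\,\zeta_j$. A Taylor
expansion gives
\[
\zeta_j=(\nabla\phi(\vec X_j,t)-c_j\vec n_j)\cdot\vec v_j
+\mathcal O\big(\ttau\,(1+|\vec v_j|^2)\big)\,,
\]
and $|\vec v_j|\lesssim1+|W_j|$ by (\ref{eq:w}). Using (\ref{eq:c1}) and
$|W|_\infty\lesssim h^{-1/8}$, we obtain
\begin{equation}\label{eq:zeta}
\|\zeta\|\lesssim h^2+N+h^{1/4}w\,.
\end{equation}
By (\ref{eq:test}),
$\|\partial\tilde d\|^2\leq\|\partial d\|^2-2\ttau\,w^2+2\ttau\,\|f\|\,w$. By
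(\ref{eq:err}), $(\partial\tilde d,\partial\zeta)_r=(f-W,\zeta)_r$. Moreover,
$\ttau\,\|\partial\zeta\|^2\lesssim\|\zeta\|^2$ and
$\|d^+\|\leq\|d\|+\ttau\,(w+\|\zeta\|)$. Let
$\tilde N^2=\|d^+\|^2+\|\partial d^+\|^2$, still in the norms that belong to
$\vec X$. Young's inequality, (\ref{eq:f}) and (\ref{eq:zeta}) then give
\begin{equation}\label{eq:old}
\tilde N^2+\ttau\,w^2\leq(1+C\ttau)\,N^2+C\ttau\,h^4\Lambda^2\,.
\end{equation}

It remains to pass to the norms that belong to $\vec Y$. Edge lengths change by
the factor $1+\sigma$ and radii by $1+\xi_j$, so
$N_+^2\leq(1+C|\sigma|+C|\xi|_\infty)\,\tilde N^2$. Both
$|\vec\nu_j\cdot\eo|$ and $|\partial\vec\delta_j|$ are
$\lesssim\bar r_j^{1/2}$. Hence (\ref{eq:iso}), (\ref{eq:kin}) and
(\ref{eq:c2}) imply that
\[
|\partial\vec v_j\cdot\eo|
\lesssim1+\bar r_j^{1/2}|\vec\nu_j\cdot\partial\vec v_j|
\lesssim1+h^{-\frac12}(\|\partial W\|+\|k-k^*\|)\lesssim1+h^{-\frac32}w\,.
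\]
With (\ref{eq:xi}) and (\ref{eq:Z}), this yields
$|\sigma|+|\xi|_\infty\lesssim\ttau\,(1+h^{-3/2}w)$. Since
$\tilde N\lesssim h^{15/8}$ by (\ref{eq:old}), we conclude that
\[
N_+^2\leq(1+C\ttau)\,\tilde N^2+C\ttau\,w\,\tilde N
\leq(1+C\ttau)\,\tilde N^2+\ttau\,w^2\,.
\]
Now (\ref{eq:rec}) follows from (\ref{eq:old}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
The polygon $\vec X^0$ is close to $\Gamma(0)$ and has $N=0$. As long as
$N\leq h^{15/8}$, Lemma~\ref{lem:step} applies, and the discrete Gronwall
inequality gives $N\leq Ch^2\Lambda$ at the next time level. For small $h$ this
is at most $h^{15/8}$. By induction, every $\vec X^m$ is close to
$\Gamma(t_m)$, and in particular equilateral, with $N\lesssim h^2\Lambda$.

We have $|d|_\infty\lesssim|d|_1+|\partial d|_1\lesssim\Lambda N$, and along
each edge $\phi$ differs from its linear interpolant by $\mathcal O(h^2)$.
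Since the projection maps the polygon onto $\Gamma(t_m)$, the bound on the
Hausdorff distance follows. On the $j$-th edge,
$|\vec\nu_j-\nabla\phi|\lesssim h+\epsilon_j$ by (\ref{eq:c1}), which gives the
bound on the normals.
\end{proof}

\section*{Conclusions}

The scheme $(\cK_m)$ is uniquely solvable, nondegenerate and stable, with a
prescribed bound on the mesh ratio, under hypotheses on the initial polygon
alone. Along smooth flows it equidistributes exactly and converges, also up to
the axis. If a linear scheme is preferred, then $(\cC_{m,L})^{(h)}$ and
$(\cD_{m,L})^{(h)}$ retain the stability estimate of \cite{BGN19}, and
$(\cD_{m,L})^h$ also keeps the radii positive.

The error analysis is less general than the stability theory. It covers closed
surfaces up to the first singularity, it requires $\ttau=\mathcal O(h^2)$, and
we do not know whether the logarithm for genus 0 is needed. We have not proved
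that uniqueness and exact equidistribution can be combined for arbitrary data,
and we report no numerical experiments.

\appendix
\section{Proof of Lemma~\ref{lem:cons}}\label{sec:app}

The bound on $|\epsilon|_\infty$ follows from (\ref{eq:inv}). Fix a node $j$,
evaluate all derivatives of $\phi$ at $(\vec X_j,t)$, and set
$\theta=h+\epsilon_j$. Since $\epsilon_j^2\lesssim h$, we have
$\theta^2\lesssim h^2+\epsilon_j$, $\theta^2\lesssim h$ and
$\theta^3\lesssim h\,(h^2+\epsilon_j)$. Taylor's theorem gives
\begin{align*}
\partial d_{j+1}&=\nabla\phi\cdot\vec\tau_{j+1}
+\tfrac\ell2D^2\phi[\vec\tau_{j+1}]^2+\tfrac{\ell^2}6D^3\phi[\vec\tau_{j+1}]^3
+\mathcal O(h^3)\,,\\
\partial d_j&=\nabla\phi\cdot\vec\tau_j
-\tfrac\ell2D^2\phi[\vec\tau_j]^2+\tfrac{\ell^2}6D^3\phi[\vec\tau_j]^3
+\mathcal O(h^3)\,.
\end{align*}
This is also valid on the axis, because $\phi$ is even in $x_1$. As $\vec X$ is
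close to $\Gamma(t)$, it follows that $\vec\tau_j$, $\vec\tau_{j+1}$ and
$\vec t_j$ all equal $\vec\tau^*_j+\mathcal O(\theta)$. Hence
$s_j=\mathcal O(\theta)$, and both $c_j$ and $\vec n_j\cdot\nabla\phi$ equal
$1+\mathcal O(\theta^2)$. From $|\nabla\phi|=1$ we get
$D^2\phi=\Delta\phi\;\vec\tau^*\otimes\vec\tau^*$, so both second order forms
above equal $\Delta\phi+\mathcal O(\theta^2)$.

Let $d'=\frac12(\partial d_j+\partial d_{j+1})$ and
$d''=(\partial d_{j+1}-\partial d_j)/\ell$. Subtracting and adding the two
expansions, and using (\ref{eq:frame}), we find that
\begin{equation}\label{eq:app}
k_j=k^*_j+d''+\mathcal O(h^2+\epsilon_j)\,,\qquad
\vec t_j\cdot\nabla\phi=d'+\mathcal O(h^2+\theta^3)\,.
\end{equation}
The first relation and (\ref{eq:inv}) give (\ref{eq:c2}). The second gives
$|\vec n_j-\nabla\phi|\lesssim h^2+\epsilon_j$. Together with
$|\phi_{x_1}|\lesssim r_j$, this proves (\ref{eq:c1}).

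Let $j\in\cN$. We insert (\ref{eq:app}) into
$\phi_{x_1}=(\vec n_j\cdot\nabla\phi)\,\vec n_j\cdot\eo
+(\vec t_j\cdot\nabla\phi)\,\vec t_j\cdot\eo$ and obtain
\[
c_j\,\vec n_j\cdot\eo=\phi_{x_1}-c_j\,d'\,\vec t_j\cdot\eo
+\mathcal O(h^2+r_j\theta^2+\theta^3)\,.
\]
From $\bar r_{j+1}=r_j+\frac\ell2\vec\tau_{j+1}\cdot\eo$ and
$\bar r_j=r_j-\frac\ell2\vec\tau_j\cdot\eo$ we get
\[
(\Delta_hd)_j=d''+\frac{c_j\,d'\,\vec t_j\cdot\eo}{r_j}
+\frac{s_j\,(\vec n_j\cdot\eo)(\partial d_{j+1}-\partial d_j)}{2r_j}\,.
\]
The last term is $\mathcal O(\epsilon_j)$, since
$|s_j\,\vec n_j\cdot\eo|\lesssim\theta(r_j+\theta)\lesssim r_j$. Therefore
\begin{equation}\label{eq:H}
H_j=-\Delta\phi-\frac{\phi_{x_1}}{x_1}+(\Delta_hd)_j
+\mathcal O\Big(\frac{h^2}{\hat r_j}+\epsilon_j\Big)\,.
\end{equation}
The function $\phi_{x_1}/x_1$ extends smoothly to the axis, where it equals
$\phi_{x_1x_1}=\Delta\phi$. At an axis node we also have $(\Delta_hd)_j=2d''$
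and $H_j=2k_j$. So (\ref{eq:H}) holds there as well, by (\ref{eq:app}).

Finally, (\ref{eq:mcf}) means that $\phi_t=\Delta\phi+\phi_{x_1}/x_1$ on
$\Gamma(t)$. Hence the first two terms on the right of (\ref{eq:H}) add up to
$U^*_j+\mathcal O(|d_j|)$. Taking norms and using
$\|\hat r^{-1}\|\lesssim\Lambda$ proves (\ref{eq:c3}). \qed

\end{document}
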